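\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{A Short Proof of the Limit Theorem for Character Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hussain proved that the paths of Dirichlet character sums modulo a prime $q$ converge in law, as $q\to\infty$, to a Fourier series with Steinhaus random multiplicative coefficients. We give a short proof of this theorem. One elementary estimate, which uses only orthogonality, constructs the limiting process and reduces the theorem to Weyl's criterion for finitely many Fourier coefficients.
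\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be an odd prime and let $\chi$ be a Dirichlet character modulo $q$. We are concerned with the sums
\[
S_\chi(t)\coloneqq\frac{1}{\sqrt q}\sum_{1\le n\le qt}\chi(n),\qquad t\in[0,1],
\]
when $\chi$ is chosen at random. Bober, Goldmakher, Granville and Koukoulopoulos \cite[Theorem 1.4]{bggk} showed that $\max_t|S_\chi(t)|$ has a limiting distribution as $q\to\infty$. Hussain \cite{hussain} then found the limit of the whole path, settling a question of Kowalski and Sawin \cite{ks}. The purpose of this paper is to give a simpler proof of her theorem.

\begin{definition}
The \emph{character path} $f_\chi\colon[0,1]\to\mathbb C$ agrees with $S_\chi$ at the points $j/q$, $0\le j\le q$, and is linear between consecutive points. We write $\mathcal F_q$ for the random path $f_\chi$ with $\chi$ uniform among all characters modulo $q$. Restricting to even or to odd characters gives $\mathcal F_{q,+}$ and $\mathcal F_{q,-}$.
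\end{definition}

\begin{definition}
Let $\eta$, $X_{-1}$ and $X_p$, for $p$ prime, be independent, with $X_{-1}$ uniform on $\{\pm1\}$ and the others uniform on the unit circle $\mathbb T$. The \emph{Steinhaus random multiplicative function} $(X_k)_{k\ne0}$ is determined by $X_1=1$ and $X_{kl}=X_kX_l$ for all nonzero integers $k,l$.
\end{definition}

The limiting process is
\begin{equation}\label{eq:F}
F(t)\coloneqq\lim_{N\to\infty}P_N(t),\qquad
P_N(t)\coloneqq\frac{\eta}{2\pi}\sum_{0<|k|\le N}\frac{X_k}{k}\bigl(1-e(kt)\bigr).
\end{equation}
Conditioning on $X_{-1}=1$ or on $X_{-1}=-1$ gives
\[
F_+(t)=\frac{-i\eta}{\pi}\sum_{k\ge1}\frac{X_k}{k}\sin(2\pi kt),\qquad
F_-(t)=\frac{\eta}{\pi}\sum_{k\ge1}\frac{X_k}{k}\bigl(1-\cos(2\pi kt)\bigr).
\]
The factor $-i$ has no effect on the law of $F_+$.

\begin{theorem}[Hussain]\label{thm:main}
Almost surely the limit \eqref{eq:F} exists uniformly on $[0,1]$, so that $F$ and $F_\pm$ are random elements of $C([0,1])$. For either sign and every bounded continuous $\psi\colon C([0,1])\to\mathbb C$,
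\[
\E\,\psi(\mathcal F_{q,\pm})\longrightarrow\E\,\psi(F_\pm)
\]
as $q\to\infty$ through the primes. Likewise $\E\,\psi(\mathcal F_q)\to\E\,\psi(F)$.
\end{theorem}

The principal character has probability $O(1/q)$, so it makes no difference whether it is included.

\subsection{Proof Outline}
We cut both $F$ and $f_\chi$ at a fixed frequency $N$. The main step is Lemma \ref{lem:tail}, which says that the higher frequencies contribute $O(N^{-1/4})$ to the supremum norm on average, uniformly in $q$. The reason is that, for fixed $h\ne0$, the ratio $(n+h)/n$ determines $n$. This is as true modulo a prime as it is over the rationals, so one argument serves for the characters and for their random model.

Section \ref{s:F} proves this lemma and deduces that $F$ is continuous. Section \ref{s:low} treats the frequencies up to $N$ by Weyl's criterion, and Section \ref{s:paths} combines the two ranges. The only deep result we quote is Deligne's bound for hyper-Kloosterman sums. As in \cite{hussain}, it is used just to control the argument of the Gauss sum.

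\begin{remark}
The proof in \cite{hussain} has three parts. Continuity of $F$ is derived from the high moment estimates of \cite{bggk} for sums over integers without small prime factors. The finite-dimensional distributions are found by computing all joint moments and checking Carleman's condition. Tightness comes from Kolmogorov's criterion and bounds for the divisor function in arithmetic progressions. Here Lemma \ref{lem:tail} replaces the first and third parts, and reduces the second to a few lines.

Later work on Legendre paths \cite{hl} and on mixed character sums \cite{bks} also proceeds through finite-dimensional distributions and tightness. Hussain and Lamzouri \cite[Section 3.2]{hl}, following Kowalski \cite[Section 6.2]{kowalski}, observe that joint moments can be replaced by convergence of Fourier coefficients, with tightness still to be proved separately. We also work with the coefficients.
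\end{remark}

\begin{remark}
Approximating by a function of finitely many phases is a standard strategy. Related truncations appear in \cite{bggk,bks}, and in the work of Dong, Feng and Wang \cite{dfw} on zeta paths, where the remainder is controlled by the variational Carleson theorem.

Our way of bounding the remainder, by squaring a dyadic block and estimating its autocorrelations, is borrowed from the classical proof that Wiener's Fourier series for Brownian motion converges uniformly; see It\^o and McKean \cite[Section 1.5]{im}. Our observation is that this argument applies to Dirichlet characters, at all frequencies below $q$. Independence is replaced by the familiar fact that a sum and a product determine an unordered pair. Higher analogues of this fact underlie the much sharper bounds of Benatar, Nishry and Rodgers \cite{bnr} for the polynomials $\sum_{n\le N}X_ne(nt)$.
\end{remark}

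\subsection*{Notation}
We write $e(x)=e^{2\pi ix}$. The space $C([0,1])$ consists of complex-valued functions, and $\|\cdot\|$ is the supremum norm in $t\in[0,1]$. The average over all $q-1$ characters modulo $q$ is $\E_\chi$, and $\chi_0$ is the principal character. The Gauss sum $\tau(\chi)=\sum_{a\bmod q}\chi(a)e(a/q)$ has modulus $\sqrt q$ for $\chi\ne\chi_0$, while $\tau(\chi_0)=-1$. Implied constants are absolute unless a subscript indicates otherwise.

\section{Properties of $F(t)$}\label{s:F}

We begin with the tail estimate, stated so that it also covers characters.

\begin{lemma}\label{lem:tail}
Let $1\le N<M$ be integers, and let $c_k$ be fixed complex numbers with $|c_k|\le1/|k|$. Suppose that either
\begin{enumerate}
\item[(a)] $Y_k=X_k$, or
\item[(b)] $Y_k=\overline\chi(k)$, with $\chi$ uniform among all characters modulo a prime $q>M$.
\end{enumerate}
Then
\[
\E\,\Bigl\|\sum_{N<|k|\le M}c_kY_k\bigl(1-e(kt)\bigr)\Bigr\|\ll N^{-1/4}.
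\]
\end{lemma}

\begin{proof}
Let $L\ge1$ be an integer, let $I$ be the set of integers $n\le M$ with $L<n\le 2L$, and put $A(t)=\sum_{n\in I}c_nY_ne(nt)$. Then
\[
|A(t)|^2=\sum_{|h|<L}C_h\,e(ht),\qquad
C_h\coloneqq\sum_{n,\,n+h\in I}c_{n+h}\overline{c_n}\;Y_{n+h}\overline{Y_n},
\]
and so $\|A\|^2\le\sum_{|h|<L}|C_h|$. Since $|Y_n|=1$ on $I$, we have $C_0\le1/L$.

For $h\ne0$ the terms of $C_h$ are orthogonal. Indeed, for two distinct indices $n,m$ in that sum, multiplicativity gives
\[
\E\Bigl(Y_{n+h}\overline{Y_n}\cdot\overline{Y_{m+h}}\,Y_m\Bigr)
=\E\Bigl(Y_{(n+h)m}\,\overline{Y_{n(m+h)}}\Bigr),
\]
and the positive integers on the right differ by
\[
(n+h)m-n(m+h)=h(m-n).
\]
This is nonzero, so the expectation vanishes in case (a). In case (b) we have $0<|h|,|m-n|<q$, so the prime $q$ does not divide $h(m-n)$, and the expectation vanishes by orthogonality of characters.

As $C_h$ has at most $L$ terms, each of modulus at most $L^{-2}$, it follows that $\E|C_h|^2\le L^{-3}$ for $h\neq0$. By the Cauchy--Schwarz inequality,
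\[
\bigl(\E\|A\|\bigr)^2\le\E\|A\|^2\le L^{-1}+2L\cdot L^{-3/2}\le3L^{-1/2}.
\]
The terms with $k\in I$ contribute $A(0)-A(t)$ to the sum in the lemma, and this has expected norm $O(L^{-1/4})$. The same holds for the terms with $-k\in I$, since $Y_{-n}=Y_{-1}Y_n$ with $|Y_{-1}|=1$, and we may replace $c_n$ by $c_{-n}$ and $t$ by $1-t$. Summing over $L=N,2N,4N,\dots$ completes the proof.
\end{proof}

The first assertion of Theorem \ref{thm:main} now follows.

\begin{proposition}\label{prop:F}
Almost surely $P_N$ converges uniformly to a continuous function $F$. Moreover, $\E\|F-P_N\|\ll N^{-1/4}$.
\end{proposition}

\begin{proof}
Lemma \ref{lem:tail}(a) gives $\E\|P_M-P_N\|\ll N^{-1/4}$ for all $M>N$. Hence $\sum_{j\ge1}\|P_{(j+1)^5}-P_{j^5}\|$ has finite expectation, and $P_{j^5}$ almost surely converges in $C([0,1])$. For $j^5\le N<(j+1)^5$ we have trivially
\[
\|P_N-P_{j^5}\|\le\sum_{j^5<k\le(j+1)^5}\frac1k\le\frac5j,
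\]
so the whole sequence converges. The bound for $\E\|F-P_N\|$ follows from Fatou's lemma on letting $M\to\infty$.
\end{proof}

\begin{remark}
In \cite{hussain} the series is also summed in a second way, by restricting to those $k$ with no prime factor above $y$ and letting $y\to\infty$. We do not need this, but it gives the same $F$. Let $\mathcal G_y$ be the $\sigma$-algebra generated by $\eta$, $X_{-1}$ and the $X_p$ with $p\le y$. Taking the conditional expectation of $P_N$ given $\mathcal G_y$ deletes exactly the terms with a prime factor above $y$. The restricted series converges absolutely and uniformly, so by Proposition \ref{prop:F} it equals $\E(F\mid\mathcal G_y)$. This tends to $F$ in norm almost surely, by the martingale convergence theorem for conditional expectations of an integrable Banach-valued variable \cite[Section 3.3]{hnvw}.
\end{remark}

\section{Convergence of the Truncated Series}\label{s:low}

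The part of $\eta$ is played by the normalised Gauss sum
\[
\eta_\chi\coloneqq\frac{i\chi(-1)\tau(\chi)}{\sqrt q}\in\mathbb T\qquad(\chi\ne\chi_0),
\]
and we set $\eta_{\chi_0}=1$. The counterpart of $P_N$ is then
\[
P_{N,\chi}(t)\coloneqq\frac{\eta_\chi}{2\pi}\sum_{0<|k|\le N}\frac{\overline\chi(k)}{k}\bigl(1-e(kt)\bigr).
\]

\begin{proposition}\label{prop:low}
Fix $N\ge1$, and let $\chi$ be uniform among all characters modulo $q$. As $q\to\infty$ through the primes, $(\chi(-1),P_{N,\chi})$ converges in law to $(X_{-1},P_N)$ in $\{\pm1\}\times C([0,1])$.
\end{proposition}

We use Deligne's bound \cite[Sommes trig., \S7]{deligne}: for $q$ prime, $m\ge1$ and $q\nmid b$,
\begin{equation}\label{eq:deligne}
|K_m(b)|\le mq^{(m-1)/2},\quad\text{where}\quad
K_m(b)\coloneqq\sum_{\substack{x_1,\dots,x_m\bmod q\\x_1\cdots x_m\equiv b}}e\Bigl(\frac{x_1+\dots+x_m}{q}\Bigr).
\end{equation}
Its application to powers of Gauss sums is standard; compare \cite[Lemma 8.3]{gs} and \cite{hussain}.

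\begin{proof}[Proof of Proposition \ref{prop:low}]
Let $p_1,\dots,p_r$ be the primes up to $N$, and take $q>N$. The two pairs are the images, under one and the same continuous map, of the points
\[
\bigl(\eta_\chi,\overline\chi(-1),\overline\chi(p_1),\dots,\overline\chi(p_r)\bigr)
\quad\text{and}\quad
(\eta,X_{-1},X_{p_1},\dots,X_{p_r})
\]
of the compact group $G=\mathbb T\times\{\pm1\}\times\mathbb T^r$. The second point is Haar distributed. By Weyl's criterion, it is enough to show that each fixed nontrivial character of $G$, evaluated at the first point, has average tending to $0$.

If the character has exponents $(m,a_0,\dots,a_r)$, this average is
\[
W=\E_\chi\bigl(\eta_\chi^m\,\overline\chi(u)\chi(v)\bigr),
\quad\text{where}\quad
\frac uv=(-1)^{a_0}p_1^{a_1}\cdots p_r^{a_r}
\]
in lowest terms. Conjugating if necessary, we may assume that $m\ge0$.

If $m=0$, then $u\ne v$ by unique factorisation, and $W=0$ once $q>|u-v|$. If $m\ge1$, choose $b$ with $bv\equiv(-1)^mu\pmod q$. Expanding the Gauss sums and using orthogonality,
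\[
W=\frac{i^m}{q^{m/2}}\,\E_\chi\bigl(\tau(\chi)^m\,\overline\chi(b)\bigr)+O\Bigl(\frac1q\Bigr)
=\frac{i^mK_m(b)}{q^{m/2}}+O\Bigl(\frac1q\Bigr),
\]
where the error comes from $\chi_0$. By \eqref{eq:deligne}, $W\ll m/\sqrt q$, which tends to $0$.
\end{proof}

\begin{remark}
Some input on Gauss sums is unavoidable. For $\chi\ne\chi_0$, integration by parts gives $\int_0^1f_\chi(t)e(-t)\,dt=-\eta_\chi/(2\pi)+O(1/q)$, and the same integral of $F$ is $-\eta/(2\pi)$. Thus Theorem \ref{thm:main} itself implies that the $\eta_\chi$ equidistribute on $\mathbb T$.
\end{remark}

\section{Uniform Approximation of the Character Paths}\label{s:paths}

It remains to show that $f_\chi$ is usually close to $P_{N,\chi}$. For this we apply Lemma \ref{lem:tail} to a finite form of P\'olya's Fourier expansion.

\begin{lemma}\label{lem:path}
For every integer $N\ge1$ and every prime $q>4N^2$,
\[
\E_\chi\min\bigl(1,\|f_\chi-P_{N,\chi}\|\bigr)\ll N^{-1/4}.
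\]
\end{lemma}

\begin{proof}
The principal character contributes at most $1/(q-1)$, so let $\chi\ne\chi_0$. For every integer $k$ we have
\[
\sum_{a\bmod q}\chi(a)e(-ak/q)=\overline\chi(-k)\tau(\chi)=-i\sqrt q\,\eta_\chi\overline\chi(k),
\]
and Fourier inversion modulo $q$ gives
\[
\chi(n)=\frac{-i\eta_\chi}{\sqrt q}\sum_{0<|k|<q/2}\overline\chi(k)e(kn/q).
\]
Given $t\in[0,1]$, put $j=\lceil qt\rceil$. Summing the geometric series,
\begin{equation}\label{eq:finite}
\frac1{\sqrt q}\sum_{0\le n<j}\chi(n)
=\eta_\chi\sum_{0<|k|<q/2}c_k\,\overline\chi(k)\bigl(1-e(kj/q)\bigr),
\qquad c_k\coloneqq\frac{e^{-\pi ik/q}}{2q\sin(\pi k/q)}.
\end{equation}
In this range of $k$ we have $|c_k|\le1/(4|k|)$ and $c_k=1/(2\pi k)+O(1/q)$.

The left side of \eqref{eq:finite} is within $q^{-1/2}$ of $f_\chi(t)$. On the right side, $e(kj/q)=e(kt)+O(|k|/q)$, so the terms with $|k|\le N$ add up to $P_{N,\chi}(t)+O(N/q)$. Since $N/q<q^{-1/2}$, we obtain
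\[
\|f_\chi-P_{N,\chi}\|\le
\Bigl\|\sum_{N<|k|<q/2}c_k\,\overline\chi(k)\bigl(1-e(kt)\bigr)\Bigr\|+O\bigl(q^{-1/2}\bigr).
\]
The error term is $O(1/N)$. The norm on the right has average $O(N^{-1/4})$ by Lemma \ref{lem:tail}(b) with $M=(q-1)/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Uniform convergence of \eqref{eq:F} was shown in Proposition \ref{prop:F}. Weak convergence of probability measures on a separable metric space can be tested on bounded Lipschitz functions \cite[Theorem 11.3.3]{dudley}. We may therefore assume that
\[
|\psi(f)-\psi(g)|\ll_\psi\min(1,\|f-g\|).
\]
Let $w\colon\{\pm1\}\to\{0,2\}$ be twice the indicator function of the chosen sign. Exactly half of the characters have each parity, so for $q>4N^2$, Lemma \ref{lem:path} and Proposition \ref{prop:F} give
\begin{align*}
\E\,\psi(\mathcal F_{q,\pm})&=\E_\chi\bigl(w(\chi(-1))\psi(f_\chi)\bigr)
=\E_\chi\bigl(w(\chi(-1))\psi(P_{N,\chi})\bigr)+O_\psi(N^{-1/4}),\\
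\E\,\psi(F_\pm)&=\E\bigl(w(X_{-1})\psi(F)\bigr)
=\E\bigl(w(X_{-1})\psi(P_N)\bigr)+O_\psi(N^{-1/4}).
\end{align*}
For fixed $N$, the first main term tends to the second by Proposition \ref{prop:low}. Hence
\[
\limsup_{q\to\infty}\bigl|\E\,\psi(\mathcal F_{q,\pm})-\E\,\psi(F_\pm)\bigr|\ll_\psi N^{-1/4},
\]
and we let $N\to\infty$. Taking $w=1$ instead proves the statement for $\mathcal F_q$.
\end{proof}

Finally, $\max_t|S_\chi(t)|=\|f_\chi\|$, and the norm is continuous on $C([0,1])$. The maximum therefore converges in law to $\|F\|$, so the argument also gives a short proof of the limit law in \cite[Theorem 1.4]{bggk}.

\end{document}
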